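# A short proof of the Chen–Liu theorem on orthogonal exponentials for three-digit self-affine measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Liu found the sharp bound, $9$ or $3^{2\eta}$, for the number of mutually orthogonal exponentials of a planar self-affine measure with three non-collinear integer digits and an expanding integer matrix of determinant prime to $3$. We give a short, self-contained proof. It also shows that one matrix attains the bound for every digit set. The same lemmas prove their companion theorem for general digit sets.

## 1. Results and background

Let $M\in M_2(\mathbb Z)$ be expanding, meaning that its eigenvalues have modulus greater than $1$. Let $D\subset\mathbb R^2$ be finite and nonempty. The self-affine measure $\mu_{M,D}$ is the unique probability measure satisfying
$$\mu=\frac1{|D|}\sum_{d\in D}\mu\circ\phi_d^{-1},\qquad \phi_d(x)=M^{-1}(x+d).$$
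Call $\Lambda\subset\mathbb R^2$ *orthogonal* if the functions $e^{2\pi i\langle\lambda,x\rangle}$, $\lambda\in\Lambda$, are mutually orthogonal in $L^2(\mu_{M,D})$. Let $n(M,D)$ be the supremum of $|\Lambda|$ over orthogonal sets. Rescaling gives $n(M,cD)=n(M,D)$ for real $c\neq0$. Put
$$m_D(z)=\frac1{|D|}\sum_{d\in D}e^{2\pi i\langle z,d\rangle},\qquad Z_D=\{z\in\mathbb R^2:m_D(z)=0\}.$$

**Theorem 1.** *Let $D=\{0,\alpha,\beta\}\subset\mathbb Z^2$ with $\Delta=\alpha_1\beta_2-\alpha_2\beta_1\ne0$, rescaled so that $\gcd(\alpha_1,\alpha_2,\beta_1,\beta_2)=1$. Let $3^\eta$ be the largest power of $3$ dividing $\Delta$. Let $M\in M_2(\mathbb Z)$ be expanding, with $3\nmid\det M$.*

*(i) If $2\alpha-\beta\notin3\mathbb Z^2$, then $n(M,D)\le9$.*

*(ii) If $2\alpha-\beta\in3\mathbb Z^2$, then $n(M,D)\le3^{2\eta}$.*

*In both cases, and for every such $D$, equality holds for*
$$M_0=\begin{pmatrix}2&1\\-1&2\end{pmatrix}.$$

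**Theorem 2.** *Let $p\ge2$ and $\eta\ge1$ be integers, and let $D\subset\mathbb R^2$ be finite with $Z_D\subset p^{-\eta}\mathbb Z^2\setminus\mathbb Z^2$. Then $n(M,D)\le p^{2\eta}$ for every expanding $M\in M_2(\mathbb Z)$ with $\gcd(\det M,p)=1$.*

*Suppose also that $p$ is an odd prime and that, for some integer $N$ prime to $p$,*
$$N\left(\left(\tfrac1p+\mathbb Z\right)\times p^{-\eta}\mathbb Z\right)\subset Z_D.$$
*Then equality holds for some such $M$, which depends only on $p$.*

### Previous work

For the digits $\{(0,0),(1,0),(0,1)\}$, Dutkay and Jorgensen [2] and Li [3] obtained bounds for special matrices. Liu, Dong and Li [4] then proved the sharp bound $9$.

The bounds in Theorems 1 and 2, and their sharpness, are due to Chen and Liu [1, Theorems 1.1 and 1.2]. Liu and Wang [5] later treated the case $3\nmid\Delta$ by reduction to [4], and identified the extremal matrices in that case. Wang and Tang [6] give general criteria for $n(M,D)$ to be finite. The only earlier proof of the full Chen–Liu theorem that I know is the one in [1].

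### What is new

The contributions are a simpler proof and the single extremal matrix $M_0$. In [1], the extremal matrix for Theorem 1 is constructed from $D$.

The difficult part is sharpness. Chen and Liu compute the exact orders of certain matrices modulo $p^s$. They find the lengths of the orbits and the number of points of a special set on each orbit, and deduce a covering statement by counting [1, Theorems 3.1, 3.3, 3.4]. They then put $D$ in a normal form and solve congruences to embed the special sets in the zero set [1, Propositions 3.8, 3.9]. They handle the case $3\nmid\Delta$ separately, using [4].

We use instead the fact that the zeros in question are preserved by multiplication by integers $u\equiv1\pmod p$. These scalars and the powers of one matrix together act *transitively* on the points of order $p^s$ in $\mathbb R^2/\mathbb Z^2$. It is therefore enough to write down **one zero of each required order**. This removes the exact order computations, the orbit counting, the normal form, the congruence systems and the extra case.

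Some ingredients are borrowed. Lemma 3 is the pigeonhole argument of [2], rescaled as in [1]. Condition (A) below and the dilation by a power of the determinant come from [4]. The binomial congruence in Lemma 4 is the classical one for lifting primitive roots, and it also appears in [1]. No result of these papers is assumed.

## 2. Three lemmas

Throughout, $T$ is the transpose of $M$. Iterating the defining equation of the measure gives
$$\int e^{2\pi i\langle\xi,x\rangle}\,d\mu_{M,D}(x)=\prod_{j\ge1}m_D(T^{-j}\xi).$$
The factors tend to $1$ geometrically, so the product vanishes exactly when a factor does. Hence
$$\Lambda\text{ is orthogonal}\iff(\Lambda-\Lambda)\setminus\{0\}\subset\bigcup_{j\ge1}T^jZ_D.\tag{1}$$

**Lemma 3.** *Let $q$ be a positive integer prime to $\det M$. If $cZ_D\subset\mathbb Z^2\setminus q\mathbb Z^2$ for some real $c$, then $n(M,D)\le q^2$.*

*Proof.* The matrix $T$ is invertible modulo $q$, so it maps $\mathbb Z^2\setminus q\mathbb Z^2$ into itself. Let $\Lambda$ be orthogonal and fix $\lambda_0\in\Lambda$. By (1), the vectors $c(\lambda-\lambda_0)$, $\lambda\in\Lambda$, are integral and pairwise incongruent modulo $q$. ∎

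For the lower bounds, let $p$ be an odd prime and put $r=p^2-1$. Theorem 1 needs only $p=3$ and $r=8$. The *order* of $x\in\mathbb R^2$ means its order in $\mathbb R^2/\mathbb Z^2$. We use two conditions on $T$:

- **(A)** Modulo $p$, the matrix $T$ permutes the $r$ nonzero vectors in a single cycle.
- **(B)** $T^r\equiv I-pT\pmod{p^2}$.

Condition (A) implies that, modulo $p$, the matrix $T$ is invertible and has no invariant line.

**Lemma 4.** *Assume (A) and (B). If $x$ and $y$ both have order $p^s$, $s\ge1$, then $x\in uT^jy+\mathbb Z^2$ for some integers $j\ge1$ and $u\equiv1\pmod p$.*

*Proof.* Since $p$ is odd, the binomial theorem gives
$$(I+p^kC)^p\equiv I+p^{k+1}C\pmod{p^{k+2}}$$
for every integer matrix $C$ and every $k\ge1$. Taking successive $p$-th powers in (B) therefore gives
$$T^{rp^{k-1}}\equiv I-p^kT\pmod{p^{k+1}}\qquad(k\ge1).\tag{2}$$

The integer vectors $w=p^sx$ and $v=p^sy$ are nonzero modulo $p$. We solve $uT^jv\equiv w\pmod{p^k}$, with $j\ge1$ and $u\equiv1\pmod p$, by induction on $k$. The case $k=1$ follows from (A), and the case $k=s$ is the lemma.

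Suppose that $v'=uT^jv\equiv w\pmod{p^k}$. As $T$ has no invariant line modulo $p$, the vectors $v'$ and $Tv'$ form a basis modulo $p$. Choose integers $a,b\ge0$ with
$$(w-v')/p^k\equiv av'-bTv'\pmod p.$$
By (2),
$$(1+ap^k)\,T^{brp^{k-1}}v'\equiv v'+p^k(av'-bTv')\equiv w\pmod{p^{k+1}}.$$
This completes the induction. ∎

**Lemma 5.** *Assume (A) and (B). Let $Y\subset Z_D$ be closed under adding integer vectors and under multiplying by integers $u\equiv1\pmod p$. Let $F\subset\mathbb R^2$ be finite. Suppose that for each nonzero $x\in F-F$ there are $y\in Y$ and $s\ge1$ such that $x$ and $y$ both have order $p^s$. Then $n(M,D)\ge|F|$.*

*Proof.* By Lemma 4, each nonzero $x\in F-F$ can be written as
$$x=uT^jy+h,\qquad y\in Y,\quad h\in\mathbb Z^2,\quad j\ge1,\quad u\equiv1\pmod p.$$
Let $J$ be a positive integer bounding the finitely many exponents $j$ used, and put $L=(\det T)^{(p-1)J}$. Then $L\equiv1\pmod p$, and each $LT^{-j}$ is an integer matrix. Hence
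$$T^{-j}(Lx)=Luy+LT^{-j}h\in Y\subset Z_D.$$
By (1), the set $LF$ is orthogonal. ∎

## 3. Proof of Theorem 1

**The matrix.** The matrix $M_0$ has eigenvalues $2\pm i$ and determinant $5$. Identify $\mathbb Z^2$ with $\mathbb Z[i]$. The transpose of $M_0$ is then multiplication by $\tau=2+i$, and
$$\tau^4=-7+24i\equiv-(1+3\tau)\pmod 9.$$
Thus $\tau^4=-1$ in the nine-element field $\mathbb Z[i]/(3)$, so $\tau$ generates its multiplicative group. This is (A) for $p=3$. Squaring the displayed congruence gives $\tau^8\equiv1-3\tau\pmod9$, which is (B).

**The zeros.** Put $\gamma=\alpha+\beta$. Since $\gamma=3\alpha-(2\alpha-\beta)$, case (ii) is exactly the case $\gamma\in3\mathbb Z^2$.

Complex numbers $a,b$ of modulus $1$ satisfy $1+a+b=0$ exactly when $a$ is a primitive cube root of unity and $ab=1$. Therefore
$$Z_D=\left\{z:\ \langle z,\alpha\rangle\in\tfrac13\mathbb Z\setminus\mathbb Z,\ \ \langle z,\gamma\rangle\in\mathbb Z\right\}.\tag{3}$$
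In particular, $Y=Z_D$ has the closure properties required in Lemma 5.

Write $(x_1,x_2)^\perp=(-x_2,x_1)$. Then $\langle\alpha^\perp,\gamma\rangle=\Delta=-\langle\gamma^\perp,\alpha\rangle$, and for every $z\in\mathbb R^2$,
$$\Delta z=\langle z,\gamma\rangle\,\alpha^\perp-\langle z,\alpha\rangle\,\gamma^\perp.\tag{4}$$
To check (4), take inner products with the independent vectors $\alpha$ and $\gamma$.

**Case (i): $\gamma\notin3\mathbb Z^2$.** Let $z\in Z_D$. By (3) and (4), the vector $3\Delta z$ is integral and congruent to $\pm\gamma^\perp\not\equiv0$ modulo $3$. Lemma 3 gives $n(M,D)\le9$.

For sharpness, take
$$y=\frac{\gamma^\perp}{3^{\eta+1}}.$$
We have $\langle y,\alpha\rangle=-\Delta/3^{\eta+1}$ and $\langle y,\gamma\rangle=0$, so $y\in Z_D$. The point $y$ has order $3^{\eta+1}$, and so does every nonzero difference of
$$F=3^{-\eta-1}\{0,1,2\}^2.$$
Lemma 5 gives $n(M_0,D)\ge9$.

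**Case (ii): $\gamma\in3\mathbb Z^2$.** Here $3$ divides $\Delta=\langle\alpha^\perp,\gamma\rangle$, so $\eta\ge1$. Let $z\in Z_D$. By (3) and (4), the vector $\Delta z$ is integral. It is not in $3^\eta\mathbb Z^2$, because $\langle\Delta z,\alpha\rangle$ is $\Delta/3$ times an integer prime to $3$. Lemma 3 gives $n(M,D)\le3^{2\eta}$.

For sharpness, note that $\alpha\notin3\mathbb Z^2$, since otherwise $3$ would divide both $\alpha$ and $\beta=\gamma-\alpha$. Squares are $0$ or $1$ modulo $3$, so $3\nmid|\alpha|^2$. For $1\le s\le\eta$, take
$$y_s=\frac{\alpha}{3}+\frac{\alpha^\perp}{3^s}\in3^{-s}\mathbb Z^2.$$
Then
$$\langle y_s,\alpha\rangle=\frac{|\alpha|^2}{3},\qquad
\langle y_s,\gamma\rangle=\Big\langle\alpha,\frac\gamma3\Big\rangle+\frac{\Delta}{3^s}\in\mathbb Z,\qquad
\langle y_s,\alpha^\perp\rangle=\frac{|\alpha|^2}{3^s}.$$
The first two identities show that $y_s\in Z_D$. The third shows that its order is exactly $3^s$. Every nonzero difference of
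$$F=3^{-\eta}\{0,1,\dots,3^\eta-1\}^2$$
has one of the orders $3,3^2,\dots,3^\eta$. Lemma 5 gives $n(M_0,D)\ge3^{2\eta}$. ∎

## 4. Proof of Theorem 2

The upper bound is Lemma 3 with $c=q=p^\eta$.

Now let $p$ be an odd prime. We first construct a matrix satisfying (A) and (B). Choose $A\in M_2(\mathbb Z)$ whose reduction modulo $p$ represents multiplication by a generator of $\mathbb F_{p^2}^\times$. Write $A^r=I+pB$. The integer matrix $B$ commutes with $A$. Put
$$T=A\big(I+p(A+B)\big)+Kp^2I,$$
with the integer $K$ large enough that $T$ is expanding. Since $T\equiv A\pmod p$, condition (A) holds. Since $r\equiv-1\pmod p$,
$$T^r\equiv(I+pB)\big(I-p(A+B)\big)\equiv I-pA\equiv I-pT\pmod{p^2},$$
so (B) holds. Let $M$ be the transpose of $T$.

By hypothesis, $Z_{ND}=N^{-1}Z_D$ contains
$$Y=\left(\tfrac1p+\mathbb Z\right)\times p^{-\eta}\mathbb Z.$$
This set has the closure properties required in Lemma 5. For each $1\le s\le\eta$, it contains the point $(1/p,1/p^s)$, which has order $p^s$. Applying Lemma 5 to the digit set $ND$ and to $F=p^{-\eta}\{0,1,\dots,p^\eta-1\}^2$ gives
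$$n(M,D)=n(M,ND)\ge p^{2\eta}.\qquad∎$$
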